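\documentclass[aps,amsmath,amssymb,prb,onecolumn]{revtex4}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\bk}{{\bf k}}
\newcommand{\br}{{\bf r}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\w}{\omega}

\begin{document}

\title{Spin dynamics of stripes with arbitrary spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-only model of antiphase stripes is solved in linear spin-wave theory for every stripe spacing $p\ge3$ and every interstripe coupling $\lambda J$. The magnon bands, the structure factor, the spin-wave velocities and the $\pi$ resonance follow from closed expressions, for vertical and diagonal stripes. For vertical stripes the resonance lies at $\w_\pi=2v_\AF\theta/p$ with $\theta\tan\theta=p\lambda/(1-\lambda)$, up to a relative error $O(1/p)$ that is uniform in $0<\lambda\le1$. The known law $\w_\pi\propto1/p$ therefore requires $p\lambda\gg1$. The cuprate data lie in the opposite regime, where $\w_\pi\propto\sqrt{\lambda/p}$. Without the spin-wave approximation, and for every spin $S$, it is shown that vertical stripe order forces a finite fraction of the $f$-sum rule at the antiferromagnetic wave vector to lie below a multiple of this energy. For $\lambda=1$ the bound is two-sided and unconditional, and it establishes the energy scale $J/p$ in the spin-$\frac12$ quantum model.
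\end{abstract}

\maketitle

\section{Introduction}

Neutron scattering from doped cuprates shows incommensurate spin excitations that merge at the antiferromagnetic wave vector $\bk_\AF$ at a finite energy $\w_\pi$.\cite{Tranquada04} Batista \emph{et al.}\cite{Batista01} proposed that both features belong to the magnons of a striped state. Kr\"uger and Scheidl\cite{KS03} tested this idea in a Heisenberg model with integer stripe spacing $p$ and exchange $\lambda J$ across the stripes. They solved the diagonal case $p=3$ analytically and evaluated other cases numerically. They found that $\w_\pi$ is roughly proportional to $1/p$, and hence to the doping.

Carlson, Yao and Campbell\cite{CYC04} added bond-centered stripes and further couplings. They gave closed dispersion relations for site-centered stripes with $p=3$ and bond-centered stripes with $p=2$, and diagonalized larger cells numerically. Later work addressed weak interstripe coupling,\cite{YCC06} triplons of coupled ladders,\cite{Vojta04,Uhrig04} coupled three-leg ladders,\cite{Greiter11} and itinerant electrons.\cite{Seibold06} The resonance of coupled ladders with two to four legs was computed by quantum Monte Carlo.\cite{Andersen07} These studies treat particular spacings. We are not aware of a solution for general $p$, or of a rigorous estimate of the resonance scale beyond spin-wave theory.

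In this paper we supply both. The spin-wave problem is reduced to a $4\times4$ matrix in which $p$ is a parameter. This gives all bands, Eq.~(\ref{secular}), the full one-magnon structure factor, Eq.~(\ref{chi}), and a scaling law for the resonance, Eq.~(\ref{scaling}). The wave matching is in the spirit of the Kronig-Penney model,\cite{KP31} but involves two channels. For the quantum model we derive the inequalities (\ref{upper}) and (\ref{window}). Their ingredients are the sum-rule method of Wagner, Stringari and Momoi\cite{Wagner66,Stringari94,Momoi94} and Gaussian domination.\cite{DLS78,KLS88} Stripes generally destroy reflection positivity across the stripes, and we show that reflections along the stripes suffice for the upper bound.

Section~\ref{sec.model} defines the model, and Sec.~\ref{sec.swt} solves its spin-wave theory. Section~\ref{sec.res} contains the velocities, the resonance and the quantum bounds. In Sec.~\ref{sec.disc} we compare with experiments and state what remains open.

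\section{Model}
\label{sec.model}

We use the model of Ref.~\onlinecite{KS03} at zero temperature, with unit lattice spacing. Holes occupy the lines $x\in p\mathbb Z$ (vertical stripes) or $x+y\in p\mathbb Z$ (diagonal stripes). The other sites carry spins $S$, with
\begin{equation}
\mathcal H=\sum_{b=(\br,\br')}J_b\,{\bf S}_\br\cdot{\bf S}_{\br'} .
\end{equation}
Nearest neighbors have $J_b=J>0$. Spins facing each other across a hole line have $J_b=\lambda J>0$. They are separated by $(2,0)$ in the vertical and by $(1,1)$ in the diagonal case.

Each domain has $n=p-1\ge2$ rows. We write $x$, respectively $x+y$, as $jp+l$, with the domain index $j$ and the row index $l=1,\dots,n$. The classical ground state is $S^z_\br=S\sigma_\br$, with $\sigma_\br=(-1)^{jn+l+y}$ for vertical and $\sigma_\br=(-1)^{jn+l}$ for diagonal stripes. Every bond joins opposite values of $\sigma$.

Wave vectors are measured from $\bk_\AF=(\pi,\pi)$. We set $\bk-\bk_\AF=(\xi,\eta)$ in the vertical case and $\bk-\bk_\AF=(\xi+\eta,\xi-\eta)$ in the diagonal case, and define
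\begin{equation}
\kappa=p\xi+\pi .
\end{equation}
The magnetic satellites then lie at $\eta=0$ and $\kappa=0$ modulo $2\pi$, while $\bk_\AF$ has $\kappa=\pi$. Frequencies are written as $\w=JS\Omega$. The undoped spin-wave velocity is $v_\AF=\sqrt8JS$.

\section{Spin-wave Theory}
\label{sec.swt}

\subsection{Holstein-Primakoff representation}

To leading order, $\sigma_\br S^y_\br=\sqrt S\,\Phi_\br$ and $S^x_\br=-\sqrt S\,\Pi_\br$ with canonical $\Phi$ and $\Pi$. The quadratic Hamiltonian is
\begin{equation}
\mathcal H_{\rm sw}=\frac S2\sum_bJ_b\left[(\Phi_\br-\Phi_{\br'})^2+(\Pi_\br+\Pi_{\br'})^2\right]
=\frac{JS}2\left(\Phi\cdot L\Phi+\Pi\cdot Q\Pi\right).
\end{equation}
The matrices $L$ and $Q$ do not contain $\sigma$ and have the period of the hole lattice. We take Bloch waves $e^{i\kappa j}e^{i\eta y}\phi_l$ for vertical and $e^{i\kappa j}e^{i\eta(x-y)}\phi_l$ for diagonal stripes. Then $L$ and $Q$ become $n\times n$ matrices, and the magnons obey
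\begin{equation}
\cM\binom\phi\psi=0,\qquad \cM=\begin{pmatrix}L&-\Omega\\-\Omega&Q\end{pmatrix}.
\label{eom}
\end{equation}

In the rows $1<l<n$ one has $L=4-A$ and $Q=4+A$, where
\begin{equation}
(A\phi)_l=\tau(\phi_{l-1}+\phi_{l+1})+\gamma\phi_l .
\end{equation}
The first row reads
\begin{subequations}
\label{edge}
\begin{align}
(L\phi)_1&=[(4-A)\phi]_1+\tau\phi_0+(\lambda-\zeta)\phi_1-\lambda e^{-i\kappa}\phi_n,\\
(Q\psi)_1&=[(4+A)\psi]_1-\tau\psi_0+(\lambda-\zeta)\psi_1+\lambda e^{-i\kappa}\psi_n .
\end{align}
\end{subequations}
The auxiliary values $\phi_0$ and $\psi_0$ cancel and may be chosen freely. The last row follows by $l\to p-l$ and $\kappa\to-\kappa$. The orientation enters only through
\begin{equation}
(\tau,\gamma,\zeta)=\begin{cases}(1,\,2\cos\eta,\,1)&\text{vertical},\\(2\cos\eta,\,0,\,2)&\text{diagonal}.\end{cases}
\end{equation}

\subsection{Reduction to the domain edges}

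Suppose that Eq.~(\ref{eom}) holds in the interior rows. We choose the auxiliary values so that $(4-A)\phi=\Omega\psi$ and $(4+A)\psi=\Omega\phi$ hold for all $l=1,\dots,n$. With $E=\sqrt{16-\Omega^2}$ and $r=\Omega/(4+E)$, these equations decouple:
\begin{equation}
\phi=\phi^++\phi^-,\qquad \psi=r\phi^++r^{-1}\phi^-,\qquad A\phi^\pm=\pm E\phi^\pm .
\label{channels}
\end{equation}
The two channels have wave numbers $q_\pm$, possibly complex, given by $2\tau\cos q_\pm=\pm E-\gamma$. For solutions that are even ($s=e$) or odd ($s=o$) about the domain center, the ratio $\rho_s^\pm=\tau\phi_0^\pm/\phi_1^\pm$ is
\begin{equation}
\rho_e^\pm=\tau\frac{\cos[(n+1)q_\pm/2]}{\cos[(n-1)q_\pm/2]},\qquad
\rho_o^\pm=\tau\frac{\sin[(n+1)q_\pm/2]}{\sin[(n-1)q_\pm/2]} .
\end{equation}
We define
\begin{equation}
\mu_s=\frac{\rho_s^++\rho_s^-}2,\qquad\delta_s=\frac{\rho_s^+-\rho_s^-}{2E}.
\end{equation}
Both are rational functions of $\Omega^2$. All formulas below extend by continuity to points where they have removable singularities.

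Inverting Eq.~(\ref{channels}) gives $\phi^\pm=\pm[(4\pm E)\phi-\Omega\psi]/2E$. For each parity it follows that
\[
\tau\phi_0=(\mu_s+4\delta_s)\phi_1-\Omega\delta_s\psi_1,\qquad
\tau\psi_0=\Omega\delta_s\phi_1+(\mu_s-4\delta_s)\psi_1 .
\]
We insert this into Eq.~(\ref{edge}). Without the terms proportional to $\lambda$, the edge rows of $\cM$ act on $(\phi_1,\psi_1)$ as
\begin{equation}
\Sigma_s=\begin{pmatrix}\alpha_s&-\Omega\delta_s\\-\Omega\delta_s&\beta_s\end{pmatrix},\qquad
\alpha_s=4\delta_s+\mu_s-\zeta,\qquad\beta_s=4\delta_s-\mu_s-\zeta .
\end{equation}
The determinant is $\Delta_s=\det\Sigma_s=\zeta^2-8\zeta\delta_s-\rho_s^+\rho_s^-$.

The terms proportional to $\lambda$ derive from the form $\lambda|\phi_1-e^{-i\kappa}\phi_n|^2+\lambda|\psi_1+e^{-i\kappa}\psi_n|^2$. We write $\phi_{1,n}=\phi_e\pm i\phi_o$ and $\psi_{1,n}=\psi_e\pm i\psi_o$, and abbreviate ${\sf s}=\sin(\kappa/2)$, ${\sf c}=\cos(\kappa/2)$. In the variables $(\phi_e,\psi_e,\phi_o,\psi_o)$, the Schur complement of $\cM$ on the edge rows is
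\begin{equation}
\Sigma=\Sigma_e\oplus\Sigma_o+2\lambda\,(dd^T+d'd'^T),\qquad
d=({\sf s},0,{\sf c},0)^T,\quad d'=(0,{\sf c},0,-{\sf s})^T .
\label{Sigma}
\end{equation}
The eliminated block is diagonalized by standing waves, so that
\begin{equation}
\det(QL-\Omega^2)=\det\cM=\det\Sigma\;\prod_{l=1}^{n-2}\left[E^2-\Big(\gamma+2\tau\cos\frac{\pi l}{n-1}\Big)^2\right].
\label{fulldet}
\end{equation}
The product cancels the poles of $\det\Sigma$. Expansion of the $4\times4$ determinant gives
\begin{align*}
\det\Sigma={}&[\Delta_e+2\lambda({\sf s}^2\beta_e+{\sf c}^2\alpha_e)]\,[\Delta_o+2\lambda({\sf s}^2\alpha_o+{\sf c}^2\beta_o)]\\
&+\lambda^2\sin^2\!\kappa\,[(\alpha_e-\beta_o)(\beta_e-\alpha_o)-\Omega^2(\delta_e-\delta_o)^2].
\end{align*}
The last bracket equals $E^2(\delta_e-\delta_o)^2-(\mu_e+\mu_o)^2$, which factorizes. The dispersion relation for arbitrary $p$ and $\lambda$ is therefore
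\begin{equation}
\begin{split}
&\big[\Delta_e+2\lambda(4\delta_e-\zeta+\mu_e\cos\kappa)\big]\big[\Delta_o+2\lambda(4\delta_o-\zeta-\mu_o\cos\kappa)\big]\\
&\qquad=\lambda^2\sin^2\!\kappa\,(\rho_e^++\rho_o^-)(\rho_e^-+\rho_o^+).
\end{split}
\label{secular}
\end{equation}
With denominators cleared as in Eq.~(\ref{fulldet}), it yields all $n$ bands. It is quadratic in $\cos\kappa$, so the contours of constant energy are explicit for every $p$.

As a check, $p=3$ has $\delta_s=1$ and $\mu_{e,o}=-\gamma\mp\tau$. One obtains
\[
\Omega^2=8-\gamma^2+6\lambda-2\lambda\cos\kappa\pm2\gamma\sqrt{1+\lambda^2+2\lambda\cos\kappa}
\]
for vertical stripes, in agreement with Ref.~\onlinecite{CYC04}. For diagonal stripes one obtains $\Omega^2=4\sin^2\eta+4\lambda(1-\cos\eta\cos\kappa)$, in agreement with Ref.~\onlinecite{KS03}.

\subsection{Structure Factor}

The operator $S^y(\bk)$ couples to $\Phi$ through $\sigma_\br e^{i\bk\br}$. This is a Bloch wave with phase $\kappa$ and profile $u_l=e^{i\xi(l-p/2)}$. The corresponding response function is
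\begin{equation}
\chi(\Omega)=\binom u0^{\!\dagger}\cM^{-1}\binom u0=\sum_\alpha\frac{W_\alpha}{\Omega_\alpha^2-\Omega^2},\qquad
W_\alpha=\Omega_\alpha\frac{|u^\dagger\phi_\alpha|^2}{\phi_\alpha^\dagger\psi_\alpha},
\label{poles}
\end{equation}
where $\alpha$ labels the bands. The $x$ and $y$ components contribute equally, and the one-magnon structure factor per spin is
\begin{equation}
\cS^{\rm in}(\bk,\w)=\frac Sn\sum_\alpha\frac{W_\alpha}{\Omega_\alpha}\,\delta(\w-JS\Omega_\alpha).
\end{equation}

To evaluate $\chi$, note that $Au=au$ with $a=\gamma+2\tau\cos\xi$. Let $D=16-a^2-\Omega^2$ and $\Psi=((4+a)u,\Omega u)$. Then $\cM\Psi=D\,(u,0)+w$, where $w$ vanishes in the interior rows. By Eq.~(\ref{edge}), the components in the first row are
\begin{subequations}
\begin{align}
\Psi_1&=e^{-i\xi p/2}\,e^{i\xi}\,\big(4+a,\ \Omega\big),\\
w_1&=e^{-i\xi p/2}\big((4+a)(\tau-\zeta e^{i\xi}+2\lambda\cos\xi),\ \Omega(-\tau-\zeta e^{i\xi}+2i\lambda\sin\xi)\big).
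\end{align}
\end{subequations}
Those in the last row are their complex conjugates. Substituting $\cM^{-1}(u,0)=(\Psi-\cM^{-1}w)/D$ twice gives
\[
\chi=\frac{n(4+a)}D+\frac{w^\dagger\cM^{-1}w-\Psi^\dagger w}{D^2}.
\]
Only the edge block of $\cM^{-1}$ occurs here, and this block is $\Sigma^{-1}$. With the real four-vectors $\hat\Psi=({\rm Re}\,\Psi_1,{\rm Im}\,\Psi_1)$ and $\hat w=({\rm Re}\,w_1,{\rm Im}\,w_1)$,
\begin{equation}
\chi(\Omega)=\frac{n(4+a)}D+\frac2{D^2}\left(\hat w^T\Sigma^{-1}\hat w-\hat\Psi^T\hat w\right).
\label{chi}
\end{equation}
The first term is the response of the undoped antiferromagnet, and the second describes the stripes. The residues give the intensities of all bands at all wave vectors.

\section{Results}
\label{sec.res}

We denote by $\one$ the vector with all $n$ entries equal to one. At $\bk_\AF$ we have $u=\one$, so only even modes are visible. Following Ref.~\onlinecite{KS03}, we identify $\w_\pi$ with the lowest mode that has nonzero weight there.

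\subsection{Vertical case}

At $\eta=0$ and $0\le\Omega<4$ the channel $+$ propagates and the channel $-$ is evanescent. We write $q_+=q$ and $q_-=\pi+i\nu$, so that
\begin{equation}
\Omega^2=4(1-\cos q)(3+\cos q),\qquad\cosh\nu=2+\cos q .
\label{Omq}
\end{equation}
The even evanescent solution is $h_l=(-e^{-\nu})^l+(-e^{-\nu})^{p-l}$. It obeys
\begin{equation}
z(\nu):=\frac{h_0+h_1}{h_0-h_1}=\tanh\frac\nu2\;\frac{1+(-e^{-\nu})^n}{1-(-e^{-\nu})^n},\qquad
\sum_{l=1}^nh_l=-\frac{h_0-h_1}{1+\cosh\nu}.
\label{z}
\end{equation}
The function $z$ is the product (odd $n$) or the quotient (even $n$) of $\tanh(\nu/2)$ and $\tanh(n\nu/2)$. In both cases it increases with $\nu$.

We begin with the velocities. The acoustic value of $\Omega^2$ is the minimum of $\phi^\dagger L\phi/\phi^\dagger Q^{-1}\phi$. Near a satellite $\phi\to\one$, and the denominator tends to $\chi_u=\one^TQ^{-1}\one$. The numerator is minimal when the phase $\kappa$ is distributed over the bonds of one period like a voltage over resistors in series. To leading order,
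\begin{equation}
\Omega^2=\frac{\kappa^2/R+n\eta^2}{\chi_u},\qquad R=n-1+\frac1\lambda .
\label{acoustic}
\end{equation}
The vector $\psi=Q^{-1}\one$ equals $\frac18$ plus a multiple of $h$ with $\cosh\nu=3$. The edge condition $\psi_0=(2\lambda-1)\psi_1$ fixes the multiple, and Eq.~(\ref{z}) gives
\begin{equation}
\chi_u=\frac n8+\frac{1-\lambda}{16[\lambda+(1-\lambda)z_0]},\qquad
\frac{v_\parallel^2}{v_\AF^2}=\frac n{8\chi_u},\qquad
\frac{v_\perp^2}{v_\AF^2}=\frac{p^2}{8R\chi_u}.
\label{vv}
\end{equation}
Here $z_0$ is the value of $z$ at $\cosh\nu=3$. It equals $\frac34,\frac7{10},\frac{17}{24}$ for $p=3,4,5$ and tends to $1/\sqrt2$. The velocities coincide when $nR=p^2$, that is, at
\begin{equation}
\lambda^*=\frac{p-1}{3p-2}.
\end{equation}
This contains the values $2/7$ and $0.3$ found for $p=3$ and $p=4$.\cite{KS03,CYC04}

Bond-centered stripes have $n=p$ and a ferromagnetic link $-\lambda J$. The link then enters $Q$ as it enters $L$, which replaces $d'$ by $(0,{\sf s},0,{\sf c})^T$ in Eq.~(\ref{Sigma}). It drops out of $\chi_u$, so Eq.~(\ref{vv}) holds with $\chi_u$ taken at $\lambda=0$. Hence $v_\parallel$ is independent of $\lambda$ and the velocities coincide at $\lambda=1$ for all $p$, as observed for small cells in Ref.~\onlinecite{CYC04}.

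We return to site-centered stripes and consider the resonance. For even modes at $\kappa=\pi$, Eq.~(\ref{edge}) requires
\[
\psi_0+\psi_1=0,\qquad(1-\lambda)(\phi_0-\phi_1)+\lambda(\phi_0+\phi_1)=0 .
\]
We take $\phi^+_l=\cos[q(l-p/2)]$ and set $T=\tan(q/2)$. Then $r^2=T^2/(2+T^2)$ and $\phi_0^+-\phi_1^+=-T\tan(nq/2)\,(\phi_0^++\phi_1^+)$. The first condition gives $\phi_0^-+\phi_1^-=-r^2(\phi_0^++\phi_1^+)$. The second becomes
\begin{equation}
\frac\lambda{1-\lambda}=T\Big(1+\frac{T^2}2\Big)\tan\frac{nq}2+\frac{T^2}{2z(\nu)} .
\label{vres}
\end{equation}
The right-hand side increases from $0$ to $\infty$ on $0<q<\pi/n$. For $0<\lambda\le1$ there is thus exactly one root in $(0,\pi/n]$, and it is the lowest even mode. Its weight is nonzero, since $\sum_l\phi^+_l>0$ and, by Eq.~(\ref{z}), $\sum_l\phi_l^-\ge0$. Equations (\ref{Omq}) and (\ref{vres}) therefore determine $\w_\pi$. Conversely, they give $\lambda$ explicitly in terms of a measured $\w_\pi$.

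For $q\le\pi/2$ one has $z\ge\tanh^2(\nu/2)\ge\frac13$. Also $\tan(nq/2)\ge nT$, so the last term of Eq.~(\ref{vres}) is at most $3/(2n)$ times the first. With $\theta=nq/2$ the equation reads
\[
\frac{p\lambda}{1-\lambda}=\theta\tan\theta\,[1+O(1/p)],
\]
and the error is uniform in $\lambda$. Since $d\ln(\theta\tan\theta)/d\ln\theta\ge2$, dropping the error changes $\theta$ by a relative amount $O(1/p)$. Using $\Omega=\sqrt8\,q\,[1+O(q^2)]$ we obtain, uniformly in $0<\lambda\le1$,
\begin{equation}
\w_\pi=\frac{2v_\AF}p\,\theta\,[1+O(1/p)],\qquad\theta\tan\theta=g:=\frac{p\lambda}{1-\lambda},\qquad0<\theta\le\frac\pi2 .
\label{scaling}
\end{equation}
For $g\gg1$ this is the estimate $\w_\pi\approx\pi v_\AF/p$ of Ref.~\onlinecite{KS03}. For $g\ll1$ it gives
\begin{equation}
\w_\pi\approx2v_\AF\sqrt{\lambda/p}.
\end{equation}
The effective exponent of the scaling form, $-d\ln\w_\pi/d\ln p=2\theta/(2\theta+\sin2\theta)$, runs from $\frac12$ to $1$.

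The weight of the resonance scales as well. The component $\phi^-$ is $O(r^2)$ and decays within a few rows. Thus $\phi^T\psi=r\sum_l(\phi_l^+)^2\,[1+O(1/p)]$, and Eq.~(\ref{poles}) gives
\begin{equation}
\frac{W_\pi}{\sum_\alpha W_\alpha}=\frac{4\sin^2\theta}{\theta(2\theta+\sin2\theta)}\,[1+O(1/p)],
\end{equation}
where the total weight is given in Eq.~(\ref{moments}) below. The fraction tends to $1$ for $g\to0$ and to $8/\pi^2$ for $g\to\infty$.

Two moments at $\bk_\AF$ will be needed later. At $\kappa=\pi$ and $\eta=0$, the equation $Lf=\one$ is solved by
\begin{equation}
f_l=\frac n{4\lambda}+\frac{(l-1)(n-l)}2 .
\label{f}
\end{equation}
Since $\chi(\Omega)=\one^T(QL-\Omega^2)^{-1}Q\one$, it follows that
\begin{equation}
F:=\sum_\alpha W_\alpha=\one^TQ\one=8n-4,\qquad
X:=\sum_\alpha\frac{W_\alpha}{\Omega_\alpha^2}=\sum_lf_l=\frac{n^2}{4\lambda}+\frac{n(n-1)(n-2)}{12}.
\label{moments}
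\end{equation}
Their ratio defines a mean frequency $\bar\Omega\ge\Omega_\pi$,
\begin{equation}
\bar\Omega^2=\frac FX=\frac{48(2n-1)}{n\,[3n/\lambda+(n-1)(n-2)]}.
\label{Obar}
\end{equation}
For large $p$ it corresponds to $\theta^2=3g/(3+g)$ in Eq.~(\ref{scaling}). It agrees with $\Omega_\pi$ for $g\to0$ and exceeds it by the factor $\sqrt{12}/\pi$ for $g\to\infty$.

\subsection{Diagonal case}

Here $\gamma=0$, so that $q_+=q$, $q_-=\pi-q$ and $E=2\tau\cos q$. With $\vartheta=(n-1)q/2$,
\[
\rho_e^+=\tau(\cos q-\sin q\tan\vartheta),\qquad\rho_o^+=\tau(\cos q+\sin q\cot\vartheta).
\]
Multiplication by $(-1)^l$ exchanges the two channels. It preserves the parity for even $p$ and reverses it for odd $p$. Hence $\rho_s^-=-\rho_s^+$ for even $p$, and $\rho_{e,o}^-=-\rho_{o,e}^+$ for odd $p$.

For odd $p$ the right-hand side of Eq.~(\ref{secular}) vanishes and the two brackets coincide. All bands are twofold degenerate and obey
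\begin{equation}
2\lambda\tau\sin q\cos\kappa=\tau^2\sin pq-4\sin[(p-2)q]+4(\lambda-2)\tan q\cos[(p-2)q].
\label{odd}
\end{equation}
We expand this to second order in $\kappa$, $\eta$ and $q$, using $\Omega^2\approx16(q^2+\eta^2)$. The distances from the satellite across and along the stripes are $\sqrt2\kappa/p$ and $\sqrt2\eta$. The result is
\begin{equation}
\frac{v_\perp^2}{v_\AF^2}=\frac{\lambda p^2}{n[4+\lambda(n-2)]},\qquad
\frac{v_\parallel^2}{v_\AF^2}=\frac{(n-1)[2+\lambda(n-1)]}{n[4+\lambda(n-2)]}\qquad(p\text{ odd}).
\label{vodd}
\end{equation}

For even $p$ the matrix $Q$ is invertible at the satellite, and the argument for Eq.~(\ref{acoustic}) applies. Now $R=(n-1)/2+1/\lambda$, and $n\eta^2$ is replaced by $2(n-1)\eta^2$. The vector $Q^{-1}\one$ has the entries $\frac18-(-1)^l(2-\lambda)/(8\lambda)$, so $\chi_u=R/4$ and
\begin{equation}
\frac{v_\perp}{v_\AF}=\frac{\lambda p}{2+\lambda(p-2)},\qquad
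\frac{v_\parallel^2}{v_\AF^2}=\frac{\lambda(p-2)}{2+\lambda(p-2)}\qquad(p\text{ even}).
\end{equation}

At $\bk_\AF$ one has $\Omega=4\sin q$, and even modes obey $\Delta_e+2\lambda\beta_e=0$. For $0<q<\pi/n$ the ingredients are
\begin{align*}
p\text{ odd:}\quad&\delta_e=\tfrac12(1+\tan q\cot2\vartheta),\quad\Delta_e=-16\,\delta_e\sin^2q,\quad
\beta_e=\frac{2\tan q\,(\cos2\vartheta+\cos q)}{\sin2\vartheta},\\
p\text{ even:}\quad&\delta_e=\tfrac12(1-\tan q\tan\vartheta),\quad\Delta_e=4\sin^2q\,(\tan^2\vartheta-1+2\tan q\tan\vartheta),\quad
\beta_e=-2\tan q\tan\vartheta .
\end{align*}
The condition reduces to
\begin{equation}
\frac\lambda{2-\lambda}=\begin{cases}\tan q\,\tan(nq/2),&p\text{ odd},\\-\tan q\,\cot(nq),&p\text{ even}.\end{cases}
\label{dres}
\end{equation}
For $0<\lambda<2$ there is exactly one root in $(0,\pi/n)$. For even $p$ it lies above $\pi/2n$.

To check its weight we sum Eq.~(\ref{eom}) over the rows. This gives $\Omega\sum_l\psi_l=4\lambda\phi_1$ and $\Omega\sum_l\phi_l=8\sum_l\psi_l-8\psi_1$, where $\psi_1=\Omega\delta_e\phi_1/\beta_e$. Consequently $\Omega^2\sum_l\phi_l$ equals $16\lambda\phi_1$ for odd $p$ and $32\phi_1\sin q\sin(pq/2)/\cos\vartheta$ for even $p$. Neither vanishes. For even $p$ there is also a mode with $\Omega=0$, which stems from the kernel of $Q$ and drops out of $\one^T(QL-\Omega^2)^{-1}Q\one$. Thus Eq.~(\ref{dres}) determines $\w_\pi=4JS\sin q$.

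This accounts for the even-odd effect seen in Ref.~\onlinecite{KS03}. As $\lambda\to0$, the resonance behaves as $4JS\sqrt{\lambda/n}$ for odd $p$, while it tends to $4JS\sin(\pi/2n)$ for even $p$. For even $p$ and $\lambda=1$ it lies exactly at $4JS\sin(\pi/p)$.

\subsection{Beyond spin-wave theory}

We now treat the full quantum model with vertical stripes, for arbitrary $S\ge\frac12$, $p\ge3$ and $\lambda>0$. We take a torus with an even number of domains, an even length along $y$, and $\cN n$ spins, and add the field term $-h\sum_\br\sigma_\br S_\br^z$ with $h>0$. In terms of the spin operators $(S^x,\sigma S^y,\sigma S^z)$, quantized along $x$, the Hamiltonian is irreducible and has nonpositive off-diagonal elements. By the Perron-Frobenius theorem the ground state is unique and the moments $\sigma_\br\langle S^z_\br\rangle$ are positive.

Let $m_l$ be the mean moment in row $l$. With the positive weights (\ref{f}) we define the order parameter
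\begin{equation}
\bar m=\frac1X\sum_lf_lm_l .
\end{equation}
Let $\cS^{yy}$ be the exact transverse structure factor per spin, and let $\epsilon=S(S+1)$. We send first the volume to infinity and then $h$ to zero, along a sequence on which $\bar m$ and the measure $\w\,\cS^{yy}(\bk_\AF,\w)\,d\w$ converge. The total mass of this measure, the $f$-sum, is less than $4J\epsilon$.

We prove two statements. First, whenever $\bar m>0$,
\begin{equation}
\int_{[0,\,\w_+]}\w\,\cS^{yy}(\bk_\AF,\w)\,d\w\ge\frac{J\bar m^2}6,\qquad\w_+=\frac{2J\epsilon}{\bar m}\,\bar\Omega ,
\label{upper}
\end{equation}
with $\bar\Omega$ from Eq.~(\ref{Obar}). Second, if in addition $\lambda=1$ or $p=3$,
\begin{equation}
\int_{[\w_-,\,\w_+]}\w\,\cS^{yy}(\bk_\AF,\w)\,d\w\ge\frac{J\bar m^2}{12},\qquad\w_-=\frac{J\bar m}7\,\bar\Omega .
\label{window}
\end{equation}

Consider the operators
\begin{equation}
\cO=\cN^{-1/2}\sum_\br(-1)^j\sigma_\br S_\br^y,\qquad\cG=\cN^{-1/2}\sum_\br(-1)^jf_lS_\br^x .
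\end{equation}
The first is $\cN^{-1/2}S^y(\bk_\AF)$. The second generates a twist with the profile $f$. Both have zero expectation value, by the rotation symmetry about $z$. We write $\cO_a$ and $\cG_a$ for their matrix elements between the ground state and an excited state of excitation energy $\w_a$. We define $I_k(\cO)=\sum_a\w_a^k|\cO_a|^2$, and likewise $I_k(\cG)$. The commutator $\langle[\cG,\cO]\rangle=i\bar mX$ implies
\begin{equation}
\bar mX\le2\sum_a|\cG_a||\cO_a| .
\label{comm}
\end{equation}

The first moments are double commutators. Rotating the spins about $x$ or $y$ by angles $\varphi_\br$ changes the energy at second order by
\[
\tfrac12\sum_bJ_be_b(\varphi_\br-\varphi_{\br'})^2+\tfrac h2\sum_\br\varphi_\br^2\,\sigma_\br\langle S^z_\br\rangle,\qquad
e_b=-\langle S^y_\br S^y_{\br'}+S^z_\br S^z_{\br'}\rangle\le\epsilon .
\]
For $\cO$, the sum $\sum_b(J_b/J)(\varphi_\br-\varphi_{\br'})^2$ equals $F$. For $\cG$ it equals $f^TLf=X$. Therefore
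\begin{equation}
I_1(\cO)\le\tfrac12J\epsilon F,\qquad I_1(\cG)\le\tfrac12J\epsilon X .
\label{I1}
\end{equation}
At $h>0$ one has to replace $\epsilon$ by $\epsilon+O(h)$, with a correction that is independent of the volume.

For the inverse moments we use Gaussian domination. Set $V_\br=\sigma_\br S^x_\br$, and let $\mathcal E(s)$ be the ground-state energy after adding
\[
\sum_bJ_b\left[\tfrac12s_b^2-s_b(V_\br-V_{\br'})\right]
\]
to the Hamiltonian, with real shifts $s_b$. Suppose that a line through bond midpoints is a mirror line of the couplings, once the hole sites are removed. The reflection inequality of Refs.~\onlinecite{DLS78,KLS88} states that $\mathcal E(s)\ge\frac12[\mathcal E(s')+\mathcal E(s'')]$. Here $s'$ and $s''$ are obtained by reflecting the left and the right half of $s$, and they vanish on the bonds cut by the line. The inequality needs only that the terms within each half are real mirror images of each other in the frame $(\sigma S^x,S^y,\sigma S^z)$. This holds for the field term and for any couplings that the line does not cut.

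Every bond parallel to the stripes is cut by a mirror line, whatever $p$ and $\lambda$ are. Among the shifts supported on these bonds, take a minimizer of $\mathcal E$ with the fewest nonzero entries. If some $s_b\ne0$, reflect at $b$. Then $s'$ and $s''$ are both minimizers, and one of them has fewer nonzero entries. This is a contradiction, so $\mathcal E(s)\ge\mathcal E(0)$ for all such shifts.

On the bond from $\br$ to $\br+(0,1)$ we choose $s_b=t(-1)^jf_l\sigma_\br/2J$. The added term is $-t\sqrt\cN\,\cG+\cN t^2\sum_lf_l^2/8J$. Second-order perturbation theory in $t$ gives
\begin{equation}
I_{-1}(\cG)\le\frac1{8J}\sum_lf_l^2\le\frac{3X^2}{8Jn}.
\label{Im1}
\end{equation}
The last step uses $\max_lf_l\le3X/n$. This holds because $(l-1)(n-l)/2$ vanishes for $n=2$, and otherwise has mean $(n-1)(n-2)/12$ and maximum at most $(n-1)^2/8$.

We split the sum in Eq.~(\ref{comm}) at $\w_+$. By the Schwarz inequality and Eq.~(\ref{I1}), the states above $\w_+$ contribute at most
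\[
\frac2{\w_+}\sqrt{I_1(\cG)I_1(\cO)}\le\frac{J\epsilon X\bar\Omega}{\w_+}=\frac{\bar mX}2 .
\]
The remaining states must supply the other half. Hence
\[
\frac{\bar mX}2\le2\Big[I_{-1}(\cG)\sum_{\w_a\le\w_+}\w_a|\cO_a|^2\Big]^{1/2}.
\]
With Eq.~(\ref{Im1}) this gives $\sum_{\w_a\le\w_+}\w_a|\cO_a|^2\ge J\bar m^2n/6$. Division by $n$ yields Eq.~(\ref{upper}). Lower bounds on the mass of closed intervals survive the two limits.

If $\lambda=1$ or $p=3$, every bond is cut by a mirror line, and $\mathcal E(s)\ge\mathcal E(0)$ holds for all shifts. We take $s_b$ to be the difference of $t(-1)^jf_l/J$ across $b$. Since $Lf=\one$, the term linear in $t$ is $-t\sqrt\cN\,\cO$, rotated about $z$. The constant term is $\cN t^2X/2J$. Thus $I_{-1}(\cO)\le X/2J$, and
\[
\sum_{\w_a<\w_-}\w_a|\cO_a|^2\le\frac{\w_-^2X}{2J}=\frac{J\bar m^2F}{98}<\frac{J\bar m^2n}{12}.
\]
Subtracting this from the previous bound proves Eq.~(\ref{window}).

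For $\lambda=1$ no assumption on the order is needed. Removing the holes leaves the uniform square lattice, so $\bar m$ is its staggered magnetization and does not depend on $p$. Long-range order on this lattice is proven for $S\ge1$,\cite{Neves86,KLS88} and for $S=\frac12$ by the computer-assisted bound $m_x^2\ge7.63\times10^{-4}$ of Chadha \emph{et al.}\cite{Chadha26} It implies $\bar m>0$.\cite{Koma93} Moreover, $48\le n^2\bar\Omega^2\le96$ at $\lambda=1$. For every $S$ and $p$, a fraction of the $f$-sum that is bounded below independently of $p$ therefore lies between two fixed multiples of $J/p$. In this special case the argument is closely related to the bounds of Refs.~\onlinecite{Stringari94,Momoi94} for the uniform antiferromagnet.

\section{Discussion}
\label{sec.disc}

For a comparison with experiments we use the data compiled in Tables I and II of Ref.~\onlinecite{KS03}. The numbers below are direct evaluations of the spin-wave formulas.

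\subsection{LSNO}

For diagonal stripes with $p=3$, Eq.~(\ref{dres}) gives $\Omega_\pi^2=8\lambda$. With $JS=30$~meV and $\w_\pi=80$~meV one recovers $\lambda\approx0.9$.\cite{KS03} Equation (\ref{vodd}) then gives $v_\perp\approx v_\AF$ and $v_\parallel\approx0.6\,v_\AF$. The measured cone is more nearly isotropic, as already noted in Refs.~\onlinecite{KS03,CYC04}. At the same coupling, Eq.~(\ref{dres}) predicts $\w_\pi=2JS\sqrt{1+\lambda}\approx83$~meV for $p=4$ and $\w_\pi=2JS\sqrt\lambda\approx57$~meV for $p=5$. The resonance should thus hardly move between $p=3$ and $p=4$.

\subsection{Cuprates}

Inserting the measured resonance into Eqs.~(\ref{Omq}) and (\ref{vres}), with $S=\frac12$, gives the following couplings.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
material&$J$ (meV)&$p$&$\w_\pi$ (meV)&$\lambda$&$g$\\\hline
YBCO&125&5&41&0.065&0.35\\
YBCO&125&8&23&0.034&0.28\\
LSCO&135&6&25&0.025&0.15
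\end{tabular}
\end{center}
Reference~\onlinecite{KS03} estimated $\lambda\sim0.07$ and $0.04$ for the first and the last entry. In all three cases $g<1$, and the effective exponent is close to $\frac12$. At fixed $\lambda=0.065$ the resonance would fall from $41$~meV at $p=5$ only to $31$~meV at $p=8$, whereas $23$~meV is observed. Within spin-wave theory for a single layer, the growing spacing alone thus does not explain the doping dependence of $\w_\pi$. The coupling across the stripes has to decrease as well.

The coupling can be eliminated by measuring the velocity. For $\lambda\le1$, Eq.~(\ref{vv}) gives $v_\perp=v_\AF\sqrt{g/(1+g)}\,[1+O(1/p)]$. For large $p$ one therefore has $p\,\w_\pi/v_\perp=2\sqrt{\theta^2+\theta\cot\theta}$. This ratio increases from $2$ at weak coupling to $\pi$ at $\lambda=1$, and it is independent of $J$ and $S$.

\subsection{Conclusion}

We have solved the spin-wave theory of the stripe model for all spacings, including the optical bands and their intensities. For wide vertical domains the resonance is governed by the single parameter $p\lambda/(1-\lambda)$. It crosses over from $\sqrt{\lambda/p}$ to $1/p$, and the cuprate data fall on the weak-coupling side. In the quantum model the same scale bounds the energy of a finite part of the spectral weight, with a prefactor set by the ordered moment.

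The quantum results have limits. For $\lambda\ne1$ they assume $\bar m>0$, which is not expected for weakly coupled ladders with an even number of legs.\cite{Tworzydlo99,Andersen07} The lower limit $\w_-$ is established only for $\lambda=1$ or $p=3$. Its extension requires a bound on the susceptibility across stripes that are not reflection positive. Finally, the inequalities locate spectral weight but do not show that it forms a sharp line.

\end{document}
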